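# Quiver solitons: determinants, regularity and minimal genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the KP soliton of any quiver as a single determinant and identify it with an explicit point of a Grassmannian. We prove that the general soliton of $\mathrm{Gr}(k,n)$, $2\le k\le n-2$, comes from a quiver of genus $\lceil (k+1)(n-k+1)/3\rceil$ and from no quiver of smaller genus. We also show that planarity is necessary as well as sufficient for the positivity of the $\tau$-functions of all Delaunay sets.

## 1 Introduction

This paper determines which solitons of the Kadomtsev–Petviashvili (KP) hierarchy come from quivers, how large the quiver has to be for a general soliton, and which quivers give positive $\tau$-functions.

Ichikawa [I23, I26] attaches to a quiver $\Delta$ of genus $g$ the *quiver solitons*

$$\tau(\mathbf t)=\sum_{a\in D}\exp\Big(\tfrac12 aB_0a^T+\Big(c+\sum_{m\ge1} r_mt_m\Big)a^T\Big),\qquad c\in\mathbb C^g, \tag{1.1}$$

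where $D\subset H_1(\Delta,\mathbb Z)$ is a Delaunay set. They are tropical limits of quasi-periodic solutions of genus $g$, and he shows that planar quivers give regular solutions.

The sum (1.1) can have exponentially many terms. We evaluate it as a determinant whose size is the number of edges, and then as the Wronskian of an explicit point of a Grassmannian (Theorem 3.2). From this we obtain the converse of the regularity theorem: all Delaunay sets give positive $\tau$-functions exactly when $\Delta$ has a planar embedding compatible with its parameters (Theorem 4.1).

Our main result is Theorem 5.1. For $2\le k\le n-2$, the least genus of a quiver giving the general line soliton of $\mathrm{Gr}(k,n)$ is

$$g_{k,n}=\Big\lceil\frac{(k+1)(n-k+1)}3\Big\rceil=n-1+\Big\lceil\frac{(k-2)(n-k-2)}3\Big\rceil . \tag{1.2}$$

It is attained by a banana quiver with loops at one vertex. With real planar parameters, the same quiver gives an open set of regular solitons. The proof rests on a sharp interpolation theorem for nodal rational curves (Theorem 5.2).

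Tropical limits of KP solutions were studied by Agostini–Fevola–Mandelshtam–Sturmfels [AFMS]. Abenda–Çelik–Fevola–Mandelshtam [ACFM] found the Grassmannian point for banana graphs and proposed the extension to arbitrary graphs. In the other direction, Abenda–Grinevich [AG18, AG19], Kodama [Ko] and Ichikawa–Kodama [IK] obtained all regular line solitons by degeneration. For totally positive points these constructions have genus $k(n-k)$. For $\mathrm{Gr}(10,20)$ this is $100$, whereas $g_{10,20}=41$. Theorem 5.2 is a nodal counterpart of the interpolation theorems for smooth curves of Atanasov–Larson–Yang [ALY] and Larson–Vogt [LV].

## 2 Solitons associated with quivers and Grassmannians

### 2.1 Quivers and their periods

Let $\Delta=(V,E)$ be a finite connected quiver of genus $g=|E|-|V|+1$. Put $H=\pm E$, let $|h|\in E$ be the edge underlying $h\in H$, and let $H_v$ be the set of $h$ with source $s(h)=v$. We assume $|H_v|\ge2$, which is the semistability required in [I26].

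Choose numbers $x_h$, pairwise distinct on each $H_v$. They are the coordinates of the nodes on a copy $P_v$ of $\mathbb P^1$. They are real in [I26]; we allow complex values unless stated otherwise. The marked point is $\infty\in P_{v_0}$ for a fixed vertex $v_0$.

A cycle $a\in H_1(\Delta,\mathbb Z)\cong\mathbb Z^g$ is a family of integers $(a_h)$ with $a_{-h}=-a_h$ and $\sum_{h\in H_v}a_h=0$. By [I26, Theorem 3.3], taken with positive gluing parameters, the data in (1.1) are

$$\exp(aB_0b^T)=\beta(a,b):=\prod_{v}\prod_{\substack{h,h'\in H_v\\h\ne h'}}(x_h-x_{h'})^{b_ha_{h'}},\qquad r_ma^T=-\sum_{h\in H_{v_0}}a_hx_h^m. \tag{2.1}$$

The Delaunay sets are the nonempty sets

$$D=\{a\mid a_e\in I_e\ (e\in E)\},\qquad I_e=\{\nu_e\}\text{ or }\{\nu_e,\nu_e+1\},\quad \nu_e\in\mathbb Z. \tag{2.2}$$

That each has this form is Mumford's theorem [Nam, Theorem 18.2]. Conversely, for edge lengths $l(e)>0$, the set (2.2) is the set of minima on the lattice of $\sum_e l(e)(a_e-\min I_e)(a_e-\max I_e)$.

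We say that $F:H_1(\Delta,\mathbb Z)\to\mathbb C^*$ has *second difference* $\beta$ if $F(a+b)F(0)=\beta(a,b)F(a)F(b)$. Two such functions differ by a constant times a character. So they are exactly the constant multiples of the coefficient functions $\exp(\frac12aB_0a^T+ca^T)$.

**Lemma 2.1.** *The set of restrictions to $D$ of these functions is unchanged by a Möbius transformation of some $P_v$, and by suppressing a vertex $v\neq v_0$ of valence two.*

*Proof.* Since $\sum_{h\in H_v}a_h=\sum_{h\in H_v}b_h=0$, each operation multiplies $\beta(a,b)$ by a factor $\prod_e\gamma_e^{a_eb_e}$ with $\gamma_e\in\mathbb C^*$. This factor is the second difference of $\prod_e\gamma_e^{(a_e-\nu_e)(a_e-\nu_e-1)/2}$, which equals $1$ on $D$. ∎

For the same reason, negative gluing parameters or a finite marked point give no further solitons.

### 2.2 Line solitons

Put $\theta(\kappa)=\sum_m\kappa^mt_m$. Let $\kappa_1,\dots,\kappa_n$ be distinct, and let $A\in\mathrm{Gr}(k,n)$ be given by a $k\times n$ matrix with maximal minors $p_I(A)$. The associated *line soliton* is the Wronskian with respect to $t_1$

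$$\tau_{\kappa,A}=\mathrm{Wr}\Big(\sum_jA_{ij}e^{\theta(\kappa_j)}\Big)_{1\le i\le k}=\sum_{|I|=k}p_I(A)\prod_{\substack{i,j\in I\\ i<j}}(\kappa_j-\kappa_i)\prod_{i\in I}e^{\theta(\kappa_i)}. \tag{2.3}$$

For real $\kappa_1<\dots<\kappa_n$ it gives a regular solution when all $p_I(A)\ge0$. The set where all $p_I(A)>0$ is denoted by $\mathrm{Gr}_{>0}(k,n)$.

We write $\tau\doteq\tau'$ if $\tau/\tau'$ is a nonzero constant times the exponential of a linear form in $\mathbf t$. We identify such functions, since they give the same solution $2\partial_{t_1}^2\log\tau$.

## 3 Determinant formula for quiver solitons

### 3.1 Summation over Delaunay sets

Take integers $0\le d_v\le|H_v|$ with $\sum_vd_v=|E|$, and complex numbers $\lambda_h$ with $(\lambda_e,\lambda_{-e})\ne(0,0)$. Put $\lambda_h(\mathbf t)=\lambda_he^{-\theta(x_h)}$ for $h\in H_{v_0}$, and $\lambda_h(\mathbf t)=\lambda_h$ otherwise. Define a square matrix by

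$$K(\mathbf t)_{(v,i),\,e}=\sum_{h\in\{\pm e\}\cap H_v}\lambda_h(\mathbf t)\,x_h^{\,i}\qquad(v\in V,\ 0\le i<d_v,\ e\in E).$$

For one vertex, determinant formulas of the following kind are classical [Mum]. The role of orientations in theta divisors of nodal curves goes back to Beauville [B].

**Proposition 3.1.** *Up to $\doteq$, the nonzero quiver solitons of $(\Delta,x)$ are exactly the nonzero functions $\det K(\mathbf t)$.*

*Proof.* Order $E$, and order $H$ so that each $H_v$ is an interval. Expand $\det K$ linearly in each column. The nonzero terms are indexed by the vectors $o\in\{0,1\}^H$ with $o_e+o_{-e}=1$ and $\sum_{h\in H_v}o_h=d_v$, that is, by orientations with outdegrees $d_v$. Each term is a product of Vandermonde determinants:

$$\det K(\mathbf t)=\pm\sum_o(-1)^{\mathrm{inv}(o)}\prod_h\lambda_h(\mathbf t)^{o_h}\prod_v\prod_{\substack{h,h'\in H_v\\ h<h'}}(x_{h'}-x_h)^{o_ho_{h'}}, \tag{3.1}$$

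where $\mathrm{inv}(o)=\sum_{h<h',\,|h|>|h'|}o_ho_{h'}$.

Let $D$ be as in (2.2). For any cycle $a$ put $o_e=a_e-\nu_e$ and $o_{-e}=1-o_e$. Then $o_h-a_h$ and $d_v:=\sum_{h\in H_v}o_h$ do not depend on $a$. The cycles with all $a_e\in\{\nu_e,\nu_e+1\}$ correspond bijectively to the orientations in (3.1).

As a function of $a$, $\mathrm{inv}(o)$ is quadratic. Its polarization is $\sum b_ha_{h'}$, summed over the ordered pairs with $|h|\ne|h'|$ for which exactly one of $h<h'$ and $|h|<|h'|$ holds. Modulo $2$ we may add the sums for these two conditions. The sum for $|h|<|h'|$ vanishes because $b_e+b_{-e}=0$. In the sum for $h<h'$, omitting the pairs $\{e,-e\}$ changes the total by $\sum_e a_eb_e$, and the pairs from two different sets $H_v$ together contribute zero. Hence the polarization is congruent modulo $2$ to

$$\iota(a,b)=\sum_v\sum_{\substack{h,h'\in H_v\\ h<h'}}b_ha_{h'}+\sum_ea_eb_e. \tag{3.2}$$

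Suppose first that all $\lambda_h\neq0$, and put

$$F(a)=(-1)^{\mathrm{inv}(o)+\sum_eo_e(o_e-1)/2}\prod_h\lambda_h^{o_h}\prod_v\prod_{\substack{h,h'\in H_v\\ h<h'}}(x_{h'}-x_h)^{o_ho_{h'}}.$$

By (2.1) and (3.2), $F$ has second difference $\beta$. So $F(a)/F(0)=\exp(\frac12aB_0a^T+ca^T)$ for some $c$. Every $c$ occurs, because every character of $H_1(\Delta,\mathbb Z)$ extends to $\mathbb Z^E$.

On orientations, $F(a)$ is the term of (3.1) at $\mathbf t=0$. The time factor $\prod_{h\in H_{v_0}}e^{-o_h\theta(x_h)}$ is $\exp(\sum_m t_mr_ma^T)$ times a factor independent of $a$. Finally, replacing $\lambda_e$ by $0$ whenever $I_e=\{\nu_e\}$ deletes the terms outside $D$ and keeps the others. Thus $\tau\doteq\det K$.

Conversely, if $\det K\ne0$, choose an orientation $o^0$ contributing to (3.1) and write the others as $o^0+a$. The contributing cycles $a$ form a set (2.2), and the same comparison applies. ∎

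### 3.2 Calculation of the Grassmannian point

Let $\kappa_1,\dots,\kappa_n$ be the numbers $x_h$ for $h\in H_{v_0}$. Put $k=n-d_{v_0}$ and $\pi_j=\prod_{i\ne j}(\kappa_j-\kappa_i)$. Consider the linear system

$$\lambda_ef_{s(e)}(x_e)+\lambda_{-e}f_{s(-e)}(x_{-e})=0\qquad(e\in E). \tag{3.3}$$

Here $f_v$ is an unknown polynomial of degree $<d_v$ for $v\ne v_0$, while the $n$ values $\psi_j=f_{v_0}(\kappa_j)$ are treated as independent unknowns. Let $U\subset\mathbb C^n$ be the space of vectors $\psi$ which occur in solutions.

**Theorem 3.2.** *The function $\det K(\mathbf t)$ is nonzero if and only if the solution space of (3.3) has dimension $k$ and maps isomorphically to $U$. In that case*

$$\det K(\mathbf t)\doteq\tau_{\kappa,A},\qquad A=U\cdot\mathrm{diag}(\pi_1^{-1},\dots,\pi_n^{-1})\in\mathrm{Gr}(k,n).$$

*In particular, every nonzero quiver soliton is a line soliton.*

*Proof.* Append to (3.3) the $k$ equations

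$$\sum_j\kappa_j^{\,i}\,e^{\theta(\kappa_j)}\psi_j/\pi_j=0\qquad(0\le i<k). \tag{3.4}$$

The result is a square system of size $|E|+k$. We compute its determinant in two ways.

By Lagrange interpolation, (3.4) says that the numbers $e^{\theta(\kappa_j)}\psi_j$ are the values of a polynomial of degree $<d_{v_0}$. Take these numbers as new unknowns and eliminate (3.4). What remains is the transpose of $K(\mathbf t)$, so the determinant is $\doteq\det K(\mathbf t)$.

On the other hand, the determinant vanishes if the equations (3.3) are dependent. If they are independent, their solution space has dimension $k$, and the determinant is a nonzero constant times the determinant of (3.4) on a basis of that space. This is the Wronskian (2.3), which is nonzero exactly when $\dim U=k$. ∎

**Remark 1.** Conversely, every nontrivial line soliton is a quiver soliton. Discard the $\kappa_j$ occurring in all or none of the terms of (2.3), and write $U=\{\psi_j=\sum_{i\in I}m_{ji}\psi_i\ (j\notin I)\}$. Take vertices $1,\dots,n$, each joined to $v_0$, and join $i$ to $j$ when $m_{ji}\ne0$. Put $d_i=1$ for $i\in I$ and $d_j=|H_j|-1$ for $j\notin I$. Then $f_i$ is constant, and the values of $f_j$ obey one linear relation with nonzero coefficients. Suitable $\lambda_h$ turn this relation into the $j$-th equation of $U$. The genus is at most $k(n-k)$, as in [AG19, Ko].

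### 3.3 Example for banana quivers with loops

Let $\Delta_{n,\delta}$ have two vertices $v_0,v_1$, joined by $n$ edges, and $\delta$ loops at $v_1$. Its genus is $n-1+\delta$. Take $d_{v_0}=n-k$, $d_{v_1}=k+\delta$ and all $\lambda_h\ne0$. On $P_{v_1}$, let $\gamma_j$ be the point of the $j$-th edge and let $\alpha_i,\alpha_i'$ be the points of the $i$-th loop. Then

$$U=\big\{(\eta_jf(\gamma_j))_{1\le j\le n}\ \big|\ \deg f<k+\delta,\ \ f(\alpha_i)=\eta'_if(\alpha_i')\ \ (1\le i\le\delta)\big\}, \tag{3.5}$$

with arbitrary $\eta_j,\eta_i'\in\mathbb C^*$. The polynomials $f$ in (3.5) are the sections of a line bundle of degree $k-1+\delta$ on an irreducible rational curve with $\delta$ nodes. For $\delta=0$, the set $D$ is the vertex set of a hypersimplex and $A$ is a Vandermonde matrix with rescaled columns. This is the case treated in [ACFM].

## 4 Regularity of quiver solitons

In this section all $x_h$ are real. Call a Delaunay set $D$ *positive* if there are $c^0\in\mathbb C^g$ and $C\in\mathbb C^*$ such that $C\tau(\mathbf t)>0$ for all $c\in c^0+\mathbb R^g$ and all real $\mathbf t$ with finitely many nonzero entries. The solutions so obtained are real and regular.

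Call $(\Delta,x)$ *planar* if $\Delta$ has a planar embedding in which the cyclic order of each $H_v$ is that of the points $x_h$ on $\mathbb{RP}^1$, or its reverse. This is stronger than planarity of $\Delta$: it fails for one vertex with two interlaced loops.

**Theorem 4.1.** *All Delaunay sets of $(\Delta,x)$ are positive if and only if $(\Delta,x)$ is planar.*

Sufficiency is essentially [I26, Theorem 2.2]. For the related statement about $\mathtt M$-curves near graph curves, see [KSV]. The proof relates signs to an intersection form, as in dimer theory [CR], and makes vertices rigid in order to apply Kuratowski's theorem, as in [Ni].

*Proof.* Order each $H_v$ by increasing $x_h$. Thicken $\Delta$ to an oriented surface $S$, made of a disc for each vertex and a band for each edge, using these orders.

The form $\iota$ in (3.2) is the intersection form of $S$ modulo $2$. Indeed, draw $a$ and $b$ so that at each half-edge the strands of $b$ come just after those of $a$. Modulo $2$, they then cross $\sum_{h<h'}b_ha_{h'}$ times in each disc and $a_eb_e$ times in each band.

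Distinct exponentials in $c$ are linearly independent, and each point of $D$ is a vertex of the convex hull of $D$. So $D$ is positive exactly when all coefficients of $C\tau$ can be made positive. The Vandermonde factors in (3.1) are positive. Therefore $D$ is positive if and only if

$$\text{some function with second difference }(-1)^{\iota}\text{ equals }1\text{ on }D. \tag{4.1}$$

If $(\Delta,x)$ is planar, Lemma 2.1 lets us replace $z$ by $-z$ on some $P_v$ so that $S$ is planar. Then $\iota\equiv0$, and the constant function $1$ satisfies (4.1).

For the converse, we first show that $K_{3,3}$ has a nonpositive Delaunay set for any real parameters. Put $d_v=1$ on one side and $d_v=2$ on the other. The orientations in (3.1) correspond to the six perfect matchings. Laplace expansion along the rows of the second side identifies (3.1), term by term and up to a common sign, with a $3\times3$ determinant. The product of its three even terms is minus the product of its three odd terms. So the six terms cannot be positive multiples of one constant. By Lemma 2.1 the same holds for subdivisions of $K_{3,3}$.

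Now suppose that (4.1) holds for all $D$. This property passes to subgraphs, and planar embeddings can be joined along bridges. So we may assume that $\Delta$ has no bridge.

Replace each vertex of valence $m\ge4$ by the graph of an $m$-gonal prism, drawn in its disc. Attach the $m$ half-edges, in order, to the midpoints of the sides of the outer $m$-gon. This gives a graph $\Delta'\subset S$ with valences at most $3$.

For a connected subgraph $G\subset\Delta'$, the map $H_1(G,\mathbb Z)\to H_1(S,\mathbb Z)=H_1(\Delta,\mathbb Z)$ preserves intersection numbers and the coordinates $a_e$ for $e\in E$. It therefore maps each Delaunay set into a Delaunay set, and (4.1) pulls back to $G$. Hence $\Delta'$ contains no subdivision of $K_{3,3}$. Its valences exclude subdivisions of $K_5$, so $\Delta'$ is planar.

Embed $\Delta'$ in the sphere. Each prism is $3$-connected, so by Whitney's theorem its faces are the usual ones. A side face has only one attaching point on its boundary, so a half-edge entering it would be a bridge. Thus all attached half-edges enter the face bounded by the outer $m$-gon. Contracting the prisms gives the required embedding of $\Delta$. ∎

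**Remark 2.** One positive Delaunay set does not force planarity. For a bipartite trivalent graph with $d_v=1,2$ on the two sides, $\det K$ is a weighted biadjacency determinant as above. The corresponding Delaunay set is therefore positive for every Pfaffian graph of this kind, including the nonplanar Heawood graph [RST].

## 5 Minimal genus of quiver solitons

### 5.1 Statement and lower bound

**Theorem 5.1.** *Let $2\le k\le n-2$, let $\kappa_1,\dots,\kappa_n$ be distinct, and put $\delta=\lceil(k-2)(n-k-2)/3\rceil$.*

*(1) For all $A$ in a Zariski dense open subset of $\mathrm{Gr}(k,n)$, $\tau_{\kappa,A}$ is a quiver soliton of $\Delta_{n,\delta}$, which has genus $g_{k,n}$.*

*(2) The points $A$ for which $\tau_{\kappa,A}$ comes from a quiver of genus less than $g_{k,n}$ lie in a proper closed subvariety.*

*(3) If $\kappa_1<\dots<\kappa_n$ are real, then for all $A$ in a nonempty open subset of $\mathrm{Gr}_{>0}(k,n)$, $\tau_{\kappa,A}$ comes from $\Delta_{n,\delta}$ with real planar parameters.*

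*Proof of (2).* We may assume that all $p_I(A)\ne0$. Suppose that $\tau_{\kappa,A}$ comes from a quiver of genus $g$. By Lemma 2.1 we may assume $|H_v|\ge3$ for $v\ne v_0$. This leaves finitely many pairs $(\Delta,d)$ for each $g$.

Theorem 3.2 gives $\tau_{\kappa,A}\doteq\tau_{\kappa',A'}$, where $\kappa'$ has $n'=|H_{v_0}|$ entries. Regard the index sets in (2.3) as divisors on $\mathbb C$. A difference of two exponents determines the difference of the two divisors. So the index sets occurring for $A'$ are the sets $I+Z$, for a fixed divisor $Z$. Each $\kappa_j$ lies in some $I$ and is missing from another, so $Z$ is a set disjoint from $\kappa$. Hence $n'\ge n$. Comparing coefficients shows that $A$ is $U\cap\mathbb C^n$ up to rescaling of coordinates. This rescaling can be absorbed in the $\lambda_h$ for $h\in H_{v_0}$.

We count the parameters on which $U$ depends. Each equation (3.3) depends on the ratio $(\lambda_e:\lambda_{-e})$. By rescaling the $f_v$ with $v\ne v_0$, the ratios on a spanning tree can be made $0$, $1$ or $\infty$. This leaves $g$ parameters. Regarding the $f_v$ as binary forms, we may also take the points on $P_v$ modulo $\mathrm{PGL}_2$. The $\kappa'_j$ do not enter. If $|V|\ge2$, the total is at most

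$$g+\sum_{v\ne v_0}(|H_v|-3)=3g-n'-(|V|-1)\le3g-n-1.$$

If $|V|=1$, it is at most $g$. When $3g<(k+1)(n-k+1)$, both bounds are less than $k(n-k)=\dim\mathrm{Gr}(k,n)$. ∎

### 5.2 Nodal rational curves through general points

Put $r=k-1$. Consider an irreducible rational curve $C$ with $\delta$ nodes, a set $\Gamma$ of $n$ labelled smooth points, and a line bundle $L$ of degree $r+\delta$ trivialized along $\Gamma$. These data form an irreducible family. For a general member, $H^1(L)=H^0(L(-\Gamma))=0$. Then $H^0(L)\subset\mathbb C^n$ is the point (3.5) of $\mathrm{Gr}(r+1,n)$.

Let $\mathrm P(r,n,\delta)$ be the statement that these points are dense in $\mathrm{Gr}(r+1,n)$. The columns of a matrix of $H^0(L)$ are the images of $\Gamma$ under the map $\varphi:C\to\mathbb P^r$ defined by $L$, and the trivializations rescale them freely. So $\mathrm P(r,n,\delta)$ says that such a curve passes through $n$ general points of $\mathbb P^r$.

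**Theorem 5.2.** *If $r\ge1$, $n\ge r+3$ and $\delta=\lceil(r-1)(n-r-3)/3\rceil$, then $\mathrm P(r,n,\delta)$ holds.*

By Theorem 5.1 (2), no smaller $\delta$ suffices. We use two standard tools.

The first is Gale duality [EP]. By the residue theorem and Riemann–Roch, $H^0(\omega_C(\Gamma)\otimes L^{-1})$ is the orthogonal complement of $H^0(L)$ in $\mathbb C^n$. Hence

$$\mathrm P(r,n,\delta)\iff\mathrm P(n-r-2,n,\delta). \tag{5.1}$$

The second is deformation theory, as in [HH]. Let $X$ be a connected nodal curve, and let $\varphi:X\to\mathbb P^r$ be given by the complete linear system of a line bundle $L$ with $H^1(L)=0$. Assume that $\varphi$ is unramified: it is an immersion on each branch, with distinct tangent lines at each node. Let $N_X$ be its normal bundle and $N'_X\subset N_X$ the image of $\varphi^*T_{\mathbb P^r}$. Since $N_X'$ is a quotient of $L^{r+1}$, we have $H^1(N'_X)=0$.

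At a node, let $w,z$ be coordinates on the branches and $\varphi_w,\varphi_z$ the tangent vectors. A section of $N'_X$ is a pair of normal fields on the branches whose values at the node agree modulo $\langle\varphi_w,\varphi_z\rangle$. The sheaf $N_X$ is obtained by adjoining the pair

$$(\varphi_z/w,\ \varphi_w/z), \tag{5.2}$$

which is the first-order term of the smoothing $wz=\varepsilon$.

For a set $T$ of nodes, let $N_X^T$ equal $N_X$ at $T$ and $N'_X$ elsewhere. Nodal curves and their line bundles deform without obstruction, and sections extend because $H^1(L)=0$. So the deformations of $(X,\varphi)$ keeping the nodes outside $T$ form a smooth space with tangent space $H^0(N_X^T)$, and its general member smooths $T$. It follows that

$$\text{evaluation at the moving points }\Gamma\text{ is a submersion}\iff H^1(N_X^T(-\Gamma))=0. \tag{5.3}$$

For $r\ge2$, the general $(C,L)$ above gives an unramified map. Indeed, a rational normal curve with $\delta$ secant lines attached is unramified and has $H^1(L)=0$, and we can smooth one node on each line. By (5.3) and generic smoothness, $\mathrm P(r,n,\delta)$ is therefore equivalent to $H^1(N'_C(-\Gamma))=0$ for general data.

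### 5.3 Adding three points

**Proposition 5.3.** *For $r\ge3$, $\mathrm P(r,n,\delta)$ implies $\mathrm P(r,n+3,\delta+r-1)$.*

We attach a rational curve of degree $r-1$ to $C$ at $r$ points; a similar degeneration, with $r+1$ points, appears in [LV]. Passing the new component through three more points meets a one-dimensional obstruction. We show that smoothing a single node removes it.

*Proof.* Take general $C,L,\Gamma$, so that $H^1(N'_C(-\Gamma))=0$. Write $\mathbb P^r=\mathbb P(W)$ with $W=H^0(L)^*$, and choose general points $p_1,\dots,p_r\in C$. In a local coordinate $w$ at $p_j$, lift $\varphi$ to $e_j+we_j'+\cdots\in W$.

In characteristic zero, general simple and double points of $C$, of total length at most $r+1$, impose independent conditions on $H^0(L)$. In particular $e_1,\dots,e_r$ are independent, and no $e'_j$ lies in their span.

*Step 1: a three-dimensional space.* For $z_1,\dots,z_r\in\mathbb C$, let $\Sigma$ be the space of $W^*$-valued polynomials $\sigma(z)=\sigma_0+\sigma_1z+\sigma_2z^2$ such that, for some constants $\mu_j$,

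$$\sigma(z)(e_j)=\mu_j(z-z_j)^2,\qquad\sigma(z_j)(e_j')=0\qquad(1\le j\le r). \tag{5.4}$$

These are $3r$ linear conditions, and they extend to $z_j\in\mathbb P^1$.

Specialize $\lceil r/2\rceil$ of the $z_j$ to $0$ and the others to $\infty$. The conditions then say that $\sigma_0$ vanishes doubly at the first group of points $p_j$, that $\sigma_2$ vanishes doubly at the second group, and that $\sigma_1$ vanishes at every $p_j$. They are independent. Hence $\dim\Sigma=3$ for general $p_j,z_j$.

The map $\sigma\mapsto\mu$ is injective. Indeed, if $\mu=0$, then $\sigma$ is a scalar quadratic times the linear form killing all $e_j$, and that quadratic vanishes at the $r\ge3$ points $z_j$. As the pairs $(p_j,z_j)$ vary generically, the spaces $\Sigma$ form a vector bundle with irreducible total space, on which the symmetric group permutes the functions $\mu_j$. So all $\mu_j$ are nonzero for general $\sigma$.

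*Step 2: two linear forms.* Identify the normal space of $C$ at $p_j$ with $N_j=W/\langle e_j,e_j'\rangle$. By (5.4), $\xi_j=\sigma(z_j)$ is a linear form on $N_j$, and $\xi_j(e_m)=\mu_m(z_j-z_m)^2$.

Since $H^1(N'_C(-\Gamma))=0$, we can choose sections $s_u$ of $N'_C(p_1-\Gamma)$, linear in $u\in N_1$, with polar part $u/w$ at $p_1$. We choose them before $p_2,\dots,p_r$. They span the normal spaces at nearby points, and hence at the general point $p_2$. So

$$\Phi:N_1\to N_2,\qquad \Phi(u)=s_u(p_2),$$

is an isomorphism. It does not depend on the $z_j$ or on $\sigma$.

We claim that $\xi_2\circ\Phi$ is not a multiple of $\xi_1$ for general $z_j$ and $\sigma$. Fix general $z_1,z_2,z_3$. The remaining data $(z_4,\dots,z_r,[\sigma])$ form a variety of dimension $r-1$. We have

$$\frac{\xi_2(e_m)}{\xi_1(e_m)}=\Big(\frac{z_2-z_m}{z_1-z_m}\Big)^2\qquad(m\ge3).$$

Given $([\xi_1],[\xi_2])$, the case $m=3$ fixes the relative scale of the two forms. The other cases leave at most two choices for each $z_m$, and then $[\mu]$ and $[\sigma]$ are determined. So the pairs $([\xi_1],[\xi_2])$ fill a variety of dimension $r-1$. If the claim failed, they would be determined by $[\xi_1]\in\mathbb P^{r-2}$, which is impossible.

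*Step 3: the new component.* Consider the pairs $([\sigma],\zeta)\in\mathbb P(\Sigma)\times\mathbb C^r$ with

$$\sum_j\zeta_j\mu_j=\sum_j\zeta_j\mu_jz_j=0. \tag{5.5}$$

Every $\zeta$ occurs, because $\dim\Sigma=3$. The pairs with all $\mu_j\ne0$ form an irreducible variety $J$ of dimension $r$. The other pairs have dimension at most $r-1$: there $[\sigma]$ lies on a union of lines, and (5.5) has rank two in $\zeta$ except at the finitely many $[\sigma]$ with only one nonzero $\mu_j$. Thus $J\to\mathbb C^r$ is dominant and generically finite.

Take a general point of $J$. All $\zeta_j$ are nonzero, since $r\ge3$ and the $z_j$ are distinct. The solutions of (5.5) in $\Sigma$, for this $\zeta$, are exactly the multiples of $\sigma$. Put

$$\rho(z)=\sum_j\frac{\zeta_je_j}{z-z_j}.$$

This is a rational normal curve $R$ of degree $r-1$ in the hyperplane spanned by the $e_j$, and it passes through $\varphi(p_j)$ at $z=z_j$. Its tangent vector at $z_1$ is

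$$u=\zeta_1^{-1}\sum_{m\ne1}\frac{\zeta_me_m}{z_1-z_m}\in N_1.$$

Eliminating $\zeta_1$ from (5.5) leaves the single equation $\xi_1(\zeta_1u)=0$. So $\zeta_1u$ is a general vector of $\ker\xi_1$, and Step 2 gives

$$\xi_2(\Phi u)\ne0. \tag{5.6}$$

Let $X=C\cup R$, glued at the $r$ pairs $p_j\sim z_j$. Its map to $\mathbb P^r$ is unramified. Moreover $H^1(\mathcal O_X(1))=0$, because the kernel of restriction to $C$ is $\mathcal O_{\mathbb P^1}(-1)$. Smoothing only $p_1$ gives irreducible rational curves with $\delta+r-1$ nodes and degree $r+(\delta+r-1)$. By (5.3), it suffices to find a set $Q$ of three smooth points of $X$ on $R$ with

$$H^1\big(N_X^{\{p_1\}}(-\Gamma-Q)\big)=0. \tag{5.7}$$

*Step 4: removal of the obstruction.* Restriction to $C$ gives

$$0\to N_R^+(-Q)\to N_X^{\{p_1\}}(-\Gamma-Q)\to\mathcal G\to0.$$

Here $N_R^+\subset N_R$ consists of the sections whose value at each $z_j$ is a multiple of $e_j'$, and $\mathcal G$ is $N'_C(-\Gamma)$ with the polar part $u/w$ allowed at $p_1$. We have $H^1(\mathcal G)=0$ and $s_u\in H^0(\mathcal G)$. We must show that the connecting map $H^0(\mathcal G)\to H^1(N_R^+(-Q))$ is onto.

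Let $Q(z)$ be the monic cubic with zero set $Q$. Represent a normal field on $R$ by a $W$-valued function $s(z)$ modulo $\rho,\rho'$. The regular fields are those having a representative with at most a simple pole at $z_j$, or of order $O(1/z)$ at infinity. By Serre duality, the dual of $H^1(N_R^+(-Q))$ consists of the maps

$$s\longmapsto\tilde\sigma(z)(s)\,\frac{dz}{Q(z)},$$

where $\tilde\sigma$ is a $W^*$-valued polynomial of degree at most $2$ with

$$\tilde\sigma(\rho)=\tilde\sigma(\rho')=0,\qquad\tilde\sigma(z_j)(e_j')=0.$$

The poles at $z_j$ in the first two equations force $\tilde\sigma(z)(e_j)$ to vanish doubly there. Both equations then reduce to (5.5). So $\tilde\sigma$ is a multiple of $\sigma$, and $H^1(N_R^+(-Q))$ has dimension one.

Extend $s_u$ near each node $p_j$ by a local normal field $s_j$ on $R$, chosen independently of $Q$. By the description of $N'_X$ and by (5.2), we can take

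$$s_1=\frac{\zeta_1e_1'}{(z-z_1)^2}+O\Big(\frac1{z-z_1}\Big),\qquad s_j=\frac{\zeta_j\,s_u(p_j)}{z-z_j}\quad(j\ne1).$$

Since $\sigma(z_1)(e_1')=0$, each $\sigma(z)(s_j)$ has at most a simple pole at $z_j$. Call its residue $b_j$. Up to sign, the image of $s_u$ under the connecting map pairs with $\sigma$ to give

$$\sum_j\operatorname{Res}_{z=z_j}\frac{\sigma(z)(s_j)\,dz}{Q(z)}=\sum_j\frac{b_j}{Q(z_j)}.$$

The $b_j$ do not depend on $Q$, and $b_2=\zeta_2\,\xi_2(\Phi u)\ne0$ by (5.6). So the sum is nonzero when one point of $Q$ is close to $z_2$ and the other two are fixed. This proves (5.7). ∎

### 5.4 Proof of the upper bound

*Proof of Theorem 5.2.* Put $a=r-1$ and $b=n-r-3$, so that $\delta=\lceil ab/3\rceil$. The duality (5.1) exchanges $a$ and $b$, so we may assume $a\le b$. We use induction on $a+b$.

If $a=0$, take $C=\mathbb P^1$. If $a=1$, the curve is plane, and $N'_C$ is the direct image of a line bundle of degree $3\delta+4$ on the normalization. Since $n=b+5\le3\delta+5$, we have $H^1(N'_C(-\Gamma))=0$.

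If $a\ge2$ and $b\ge3$, apply Proposition 5.3 to the case $(a,b-3)$. This gives the required $\delta$, because $\lceil a(b-3)/3\rceil+a=\lceil ab/3\rceil$.

There remains $(a,b)=(2,2)$, where $\delta=2$. Proposition 5.3 takes the case $(2,0)$ to the case $(2,3)$, also with $\delta=2$, and we forget one point. ∎

*Proof of Theorem 5.1 (1) and (3).* By Theorem 5.2, the spaces (3.5) contain a Zariski dense open subset of $\mathrm{Gr}(k,n)$. So (1) follows from Proposition 3.1 and Theorem 3.2.

For (3), take real points $\gamma_1<\dots<\gamma_n<\alpha_1<\alpha_1'<\dots<\alpha_\delta<\alpha_\delta'$. These parameters are planar. By Theorem 4.1 there is a $\lambda^0$, depending only on this order, for which all terms of (3.1) are positive multiples of one constant. This remains true for $\lambda\in\lambda^0\cdot\mathbb R_{>0}^H$. By (2.3), the resulting points $A$ are real and totally nonnegative.

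After division by $\lambda^0$, these parameters form an open subset of the real parameter space, so they are Zariski dense. By (1), the map to $\mathrm{Gr}(k,n)$ has surjective differential at one of them. Its image therefore contains a nonempty open subset of the real Grassmannian. Such a set of totally nonnegative points lies in $\mathrm{Gr}_{>0}(k,n)$. ∎

## 6 Concluding Remarks

Quiver solitons and line solitons are the same class of solutions, and Theorem 3.2 passes from the first description to the second by solving one linear system. The general soliton of $\mathrm{Gr}(k,n)$ needs genus exactly $g_{k,n}$, which is about $k(n-k)/3$ when $k$ and $n-k$ are large.

Theorem 5.1 (1) may require complex parameters even for a real soliton. Part (3) gives an open subset of $\mathrm{Gr}_{>0}(k,n)$, and we do not claim that it gives the whole set. The least genus for which real planar quivers give every totally positive soliton is at least $g_{k,n}$, but its value is not determined here.
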